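\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{es}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DG}{{\mathcal G}_k}
\newcommand{\HHH}{{\mathrm H}}
\newcommand{\BBB}{{\mathrm B}}
\newcommand{\WWW}{{\mathrm W}}
\newcommand{\pol}{{\mathfrak p}}
\newcommand{\qol}{{\mathfrak q}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Singular Perturbations after the Extinction Time]
{Singular Perturbations of Mean Curvature Flow after the Extinction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

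\begin{abstract}
De~Giorgi's higher order approximations of mean curvature flow are known to converge before the first singular time. We prove that, if the flow shrinks to a round point, they converge uniformly on the whole time interval $[0,+\infty)$, with an optimal rate, in any dimension and codimension. This answers a question of Bellettini, Mantegazza and Novaga. Uniform convergence also holds for every flow shrinking to a point at the type~I rate, if the order of the regularization is large enough. When the flow collapses onto a larger set, an example shows that the limit can keep moving, with a speed which depends on the regularization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean curvature flow of a closed submanifold of the Euclidean space stays smooth only for a finite time. It is usually continued through a weak formulation, such as Brakke's varifold solutions~\cite{brakke} or the level set flow~\cite{AS,CGG,ES}. De~Giorgi~\cite{DG} proposed another way: add to the area a small term containing high derivatives of the curvature, so that the gradient flow never becomes singular, and then let this term go to zero. Our subject is the behavior of these approximations at and after the first singular time.

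Let $M$ be a closed connected $n$--dimensional manifold. For an immersion $\psi:M\to\R^{n+m}$, let $d$ be the distance from the image of a small neighborhood of a point of $M$. Let $A^k$ be the $k$--th differential in $\R^{n+m}$ of $A(x)=(|x|^2-d(x)^2)/2$, evaluated at the image of that point. For $k\geq3$ and $\eps>0$ set
$$
\DG^\eps(\psi)=\int_M\bigl(1+\eps|A^k|^2\bigr)\,d\mu\,,\qquad p=2k-4\,.
$$
We fix a smooth immersion $\varphi_0$ and denote by $\varphi^\eps$ the gradient flow of $\DG^\eps$ starting from it. It solves
\begin{equation}\label{flow}
\partial_t\varphi^\eps=\HHH+\eps\WWW\,,\qquad
\WWW=2k(-1)^k\Delta^{k-2}\HHH+\text{lower order terms},
\end{equation}
where $\HHH$ is the mean curvature vector, the trace of the second fundamental form $\BBB$. The mean curvature flow of $\varphi_0$ is denoted by $\varphi$, and its first singular time by $T$.

Eminenti and Mantegazza~\cite{EM}, building on~\cite{M}, proved that $\varphi^\eps$ is smooth for all times if $k>[n/2]+2$, that is, if $p>n$. Under this condition Bellettini, Mantegazza and Novaga~\cite[Theorem~1.1]{BMN} proved that $\varphi^\eps\to\varphi$ locally smoothly in $M\times[0,T)$, without a rate. An analogous theorem for plane curves with fixed endpoints was recently obtained in~\cite{BLNS}. We know of no convergence result which reaches the time $T$. The introduction of~\cite{BMN} singles out the following as the simplest open case: for a convex curve or hypersurface, do the approximations tend to the extinction point at all later times?

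We say that $\varphi$ \emph{shrinks to $x_0$ at the type~I rate} if $\varphi(\cdot,t)\to x_0$ as $t\to T$ and $(T-t)|\BBB|^2$ is bounded. In this case we set $\varphi(\cdot,t)\equiv x_0$ for $t\geq T$. The point is \emph{round} if, moreover, all the smooth limits of
$$
\Phi_t=\frac{\varphi(\cdot,t)-x_0}{\sqrt{T-t}}
$$
as $t\to T$, up to reparametrization, are round spheres. Finally, let
$$
\omega(\eps)=\eps^{1/p}\ \ \text{ if }k\geq4\,,\qquad
\omega(\eps)=\sqrt{\eps|\log\eps|}\ \ \text{ if }k=3\,.
$$
Our main theorem answers the question above.

\begin{teo}\label{main}
Let $k>[n/2]+2$. Assume that $\varphi$ shrinks to a round point, or that $n=1$ and $\varphi$ shrinks to a point at the type~I rate. Then there is a constant $C$ such that, for all small $\eps$,
\begin{equation}\label{mainest}
\sup_{M\times[0,+\infty)}|\varphi^\eps-\varphi|\leq C\,\omega(\eps)\,.
\end{equation}
The rate is optimal: the left hand side is at least $\omega(\eps)/C$ for all these flows if $k\geq4$, and for the round circle if $k=3$.
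\end{teo}

The theorem applies to all convex hypersurfaces~\cite{H1}, to all embedded closed plane curves~\cite{GH,Gr} and to the pinched submanifolds of~\cite{AB}.

\begin{es}
For plane curves and $k=3$, system~\eqref{flow} is the elastic flow
$$
\partial_t\gamma=(\kappa-6\eps\,\partial_s^2\kappa-3\eps\kappa^3)\,\nu\,.
$$
If the initial curve is embedded, the solution stays forever within $C\sqrt{\eps|\log\eps|}$ of its curve shortening flow. The same holds for the Abresch--Langer curves~\cite{AL}, with the same order of regularization, even though they are not round.
\end{es}

Other singularity models are allowed if they are not too unstable compared with $k$. For an immersion $\psi$ let
\begin{equation}\label{lambda}
\lambda(\psi)=\sup_v\,
\frac{\int_M\bigl(|\langle v,\BBB\rangle|^2+\frac12|v|^2-|\nabla v|^2\bigr)e^{-|\psi|^2/4}\,d\mu}
{\int_M|v|^2e^{-|\psi|^2/4}\,d\mu}\,,
\end{equation}
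where $v$ ranges over the nonzero normal fields with $\int_M\langle v,\HHH\rangle e^{-|\psi|^2/4}\,d\mu=0$. On a self--shrinker, this is the top eigenvalue of the stability operator of Colding and Minicozzi~\cite{CM} on the orthogonal complement of $\HHH$. For a flow shrinking to a point at the type~I rate we set $\lambda_*=\limsup_{t\to T}\lambda(\Phi_t)$. Then
\begin{equation}\label{crude}
\lambda_*\leq\tfrac12+\limsup_{t\to T}\,(T-t)\max_M|\BBB|^2<+\infty\,,
\end{equation}
so the next theorem applies to every such flow when $k$ is large.

\begin{teo}\label{typeI}
Assume that $\varphi$ shrinks to a point at the type~I rate, that $k>[n/2]+2$ and that $k>\lambda_*+2$. Then $\varphi^\eps\to\varphi$ uniformly on $M\times[0,+\infty)$. Moreover, for all small $\eps$ and all $t\geq0$, the curvature of $\varphi^\eps(\cdot,t)$ is at most $C\eps^{-1/p}$ and
\begin{equation}\label{frechet}
\inf_{\xi\in\mathrm{Diff}(M)}\ \max_{y\in M}\,|\varphi^\eps(y,t)-\varphi(\xi(y),t)|\leq C\,\omega(\eps)\,.
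\end{equation}
\end{teo}

Before the singular time, the same method gives a rate in the theorem of~\cite{BMN} and removes its restriction on $k$.

\begin{teo}\label{before}
Let $\varphi_0$ be any smooth immersion, $k\geq3$ and $T'<T$. For all small $\eps$ the flow $\varphi^\eps$ exists on $[0,T']$, and $\|\varphi^\eps-\varphi\|_{C^j(M\times[0,T'])}\leq C_j\,\eps$ for every $j$.
\end{teo}

This rate is also optimal, since $\partial_t(\varphi^\eps-\varphi)=\eps\WWW$ at $t=0$.

One would hope that, for every initial datum, the images of $\varphi^\eps$ converge for all times to a weak mean curvature flow which does not depend on $k$. This is false.

\begin{teo}\label{counter}
Let $n=n_1+n_2$ with $n_1,n_2\geq1$, and $k>[n/2]+2$. Let $\varphi_0:S^{n_1}\times S^{n_2}\to\R^{n+2}$ be given by $\varphi_0(y_1,y_2)=(R_1y_1,R_2y_2)$, where $T=R_1^2/(2n_1)<R_2^2/(2n_2)$. Then $\varphi^\eps$ converges uniformly on $M\times[0,+\infty)$. For $t\geq T$ the limit is $(0,R(t)y_2)$, where
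$$
R(t)^2=\Bigl(R_2^2-2n_2T-\frac{2n_2\,p}{p-n_1}\,(t-T)\Bigr)_+.
$$
\end{teo}

Thus, after the collapse, the limit is an $n_2$--dimensional sphere moving by $p/(p-n_1)$ times its mean curvature. For a torus in $\R^4$ this factor is $4/3$ if $k=4$ and $6/5$ if $k=5$.

The main difficulty in Theorems~\ref{main} and~\ref{typeI} is to locate the approximating submanifolds after the time $T$. Their volume is small, because the energy decreases. But there is no comparison principle, and the energy identity alone allows a small submanifold to travel a distance of order $\sqrt t$. We argue in two stages, separated by the length $\eps^{1/p}$ at which the two terms of $\DG^\eps$ balance. Above this scale we write $\varphi^\eps$ as a graph over $\varphi$, changing the time variable to remove the unstable direction $\HHH$. This is a form of the usual modulation method (compare~\cite{KS}). Once the scale is reached, a dilation gives a flow with $\eps=1$ and bounded energy. We bound the length of its whole trajectory by the {\L}ojasiewicz--Simon inequality~\cite{S}, as Mantegazza and Pozzetta~\cite{MP} did for related flows of hypersurfaces; here the bound has to be uniform in the initial datum. Both stages rest on a scale invariant version of the integral curvature estimates of~\cite{M,BMN}.

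Section~\ref{secnot} collects the results we quote. Section~\ref{secsph} treats spheres and their products, where the flow is an ODE, and proves Theorem~\ref{counter}. The curvature estimates are in Section~\ref{secevol}, and the two stages are carried out in Sections~\ref{secscale} and~\ref{secest}. Theorems~\ref{main}, \ref{typeI} and~\ref{before} are proved in Section~\ref{seclim}.

Our results fall short of a description of the limit for arbitrary data. We do not know whether the conditions of type~I and $k>\lambda_*+2$ are needed for convergence to an extinction point. We also do not know whether the \emph{varifolds} associated with $\varphi^\eps$ always subconverge to a Brakke flow, for instance through a neckpinch. Theorem~\ref{counter} does not exclude this, as the moving sphere carries no $n$--dimensional mass.

\section{Notation and Preliminaries}\label{secnot}

For an immersion of $M$, we write $g$, $\mu$ and $\Vol$ for the induced metric, measure and total volume. The symbol $\nabla$ denotes the Levi--Civita connection coupled with the \emph{normal} connection, $\Delta$ is its Laplacian, and $\nabla_tu=(\partial_tu)^\perp$ for a normal field $u$. Repeated indices are summed in an orthonormal frame. Constants may change from line to line and never depend on $\eps$.

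The \emph{weight} of a contraction $\nabla^{j_1}\BBB*\dots*\nabla^{j_N}\BBB$ is $\sum(j_i+1)$. We write $\pol^w$ for a universal linear combination of contractions of weight $w$ with $N\geq2$ factors. We write $\qol^w$ if the contractions are scalar and $N\geq3$.

The following facts come from~\cite[Theorems~4.5 and~5.9]{AM} and~\cite[Sections~2 and~3]{EM}; see also~\cite[Section~4]{BMN}. In those papers normal tensors are differentiated componentwise, which only changes the terms $\pol$.

\begin{prop}\label{facts}
Let $k\geq3$.
\begin{enumerate}
\item $|A^k|^2$ is a universal linear combination of scalar contractions of $\BBB,\dots,\nabla^{k-3}\BBB$ of weight $p$, and $|A^k|^2\geq c\,|\BBB|^p$ for some $c>0$.
\item The $L^2$--gradient of $\DG^\eps$ is $-(\HHH+\eps\WWW)$, with $\WWW=2k(-1)^k\Delta^{k-2}\HHH+\pol^{p+1}$.
\item Every smooth immersion has a unique smooth evolution by~\eqref{flow} for a short time.
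\end{enumerate}
\end{prop}

In particular $\frac{d}{dt}\DG^\eps=-\int_M|\partial_t\varphi^\eps|^2\,d\mu$. Moreover, $r^{-1}\varphi^\eps(\cdot,r^2t)$ solves~\eqref{flow} with $\eps r^{-p}$ in place of $\eps$.

We need two inequalities for a tensor $U$, possibly normal valued, with constants independent of the immersion. The first is Hamilton's interpolation inequality~\cite[Section~12]{Ha}:
\begin{equation}\label{ham}
\|\nabla^jU\|_{L^{2l/j}}\leq C\,\|U\|_{L^\infty}^{1-j/l}\,\|\nabla^lU\|_{L^2}^{j/l}\,,\qquad 0\leq j\leq l\,,\ l\geq1\,.
\end{equation}
The second holds for $q_0\geq1$, $q>n$ and $0<\varrho\leq1/\max|\BBB|$:
\begin{equation}\label{morrey}
\|U\|_{L^\infty}\leq C\bigl(\varrho^{-n/q_0}\|U\|_{L^{q_0}}+\varrho^{1-n/q}\|\nabla U\|_{L^q}\bigr)\,.
\end{equation}
Indeed, every point has a neighborhood which is a graph of slope at most one over a disc of radius $c\varrho$ (see~\cite{L,Br}). On this disc one applies Morrey's inequality to $|U|$.

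\begin{dfnz}
A family of immersions of $M$ is \emph{regular} if $\Vol$ and each of the quantities $\max|\nabla^j\BBB|$, $j\geq0$, are bounded on the family.
\end{dfnz}

Every sequence in a regular family has a subsequence which converges smoothly to an immersion, up to translations and reparametrizations~\cite{Br}. Consequently, on a regular family the volume is bounded below, and the Sobolev and interpolation inequalities hold with uniform constants. In particular, for every $j$ and $\eta\in(0,1)$ there is $l$ such that
\begin{equation}\label{interp}
\|U\|_{C^j}\leq C\,\|U\|_{L^2}^{1-\eta}\,\|U\|_{C^l}^{\eta}\,.
\end{equation}

Along the mean curvature flow put $r=\sqrt{T-t}$, $\rho=r^{-n}e^{-|\varphi|^2/4r^2}$ and $S=\HHH+\varphi^\perp/(2r^2)$. Huisken's monotonicity formula~\cite{H2}, in the weighted form of~\cite[Chapter~4]{E}, states that for every smooth function $w$
\begin{equation}\label{mono}
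\frac{d}{dt}\int_Mw\rho\,d\mu=\int_M\bigl(\partial_tw-\Delta w-|S|^2w\bigr)\rho\,d\mu\,.
\end{equation}

Finally, we use the following form of the {\L}ojasiewicz--Simon inequality, derived in~\cite[Corollary~2.6]{P} from~\cite{C} (see also~\cite[Section~4]{MP}).

\begin{prop}\label{LS}
Let $\mathcal V\hookrightarrow\mathcal Z$ be Banach spaces and let $\mathcal E$ be analytic near $0\in\mathcal V$, with $\delta\mathcal E_0=0$. Assume that $\delta\mathcal E$ is an analytic map into $\mathcal Z^*$ and that $\delta^2\mathcal E_0:\mathcal V\to\mathcal Z^*$ is Fredholm of index zero. Then there are $\alpha\in(0,1/2]$ and $C$ such that $|\mathcal E(u)-\mathcal E(0)|^{1-\alpha}\leq C\|\delta\mathcal E_u\|_{\mathcal Z^*}$ for $u$ near $0$.
\end{prop}

\section{Evolving Spheres and Their Products}\label{secsph}

For the sphere of radius $R$ in $\R^{n+1}$ we have $A(x)=R|x|-R^2/2$. Hence $|A^k|^2=c_nR^{-p}$, with $c_n>0$ depending on $n$ and $k$. By symmetry the flow consists of spheres, and $Y=R^2$ solves
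$$
Y'=-2n+2(p-n)\,c_n\,\eps\,Y^{-p/2}\,.
$$
If $p\leq n$ the sphere collapses in finite time. So the condition $k>[n/2]+2$ is necessary for a statement about all times.

For $n=1$ and $k=3$ the equation is $Y'=-2+6\eps/Y$. Then $Y+3\eps\log(Y-3\eps)+2t$ is constant, and at $T=Y(0)/2$ we find, for small $\eps$,
\begin{equation}\label{circle}
Y(T)=3\eps\log\frac{Y(0)-3\eps}{Y(T)-3\eps}\,,\qquad\text{hence}\qquad Y(T)\geq c\,\eps|\log\eps|\,.
\end{equation}
For the last inequality, distinguish the cases $Y(T)\leq\sqrt\eps$ and $Y(T)>\sqrt\eps$.

\begin{proof}[Proof of Theorem~\ref{counter}]
Consider a product of spheres with squared radii $Y_1,Y_2$. Its function $A$ is the sum of those of the factors, which depend on separate variables. Thus
$$
\DG^\eps=c\,Y_1^{n_1/2}Y_2^{n_2/2}(1+\alpha_1+\alpha_2)\,,\qquad\alpha_i=\eps\,c_{n_i}Y_i^{-p/2}\,.
$$
By symmetry, $\HHH+\eps\WWW$ is a combination of the two radial fields with constant coefficients. Therefore the flow consists of such products, and
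\begin{equation}\label{ode}
Y_i'=2p\,\alpha_i-2n_i(1+\alpha_1+\alpha_2)\,,\qquad i=1,2\,.
\end{equation}
Let $z=\max_i\alpha_i/n_i$. If $z=\alpha_i/n_i>1/(p-n)$, then $Y_i'\geq2n_i((p-n)z-1)>0$, so $\alpha_i$ decreases. Hence $z\leq1/(p-n)$ for all times when $\eps$ is small, and the $Y_i$ are Lipschitz uniformly in $\eps$.

Along a subsequence, $Y_i\to\bar Y_i$ locally uniformly and $\alpha_i\to\bar\alpha_i\geq0$ weakly$^*$ in $L^\infty$. The limits satisfy the linear relations~\eqref{ode} almost everywhere. Where $\bar Y_i>0$ we have $\bar\alpha_i=0$, hence $\bar Y_i'\leq-2n_i$. So $\bar Y_i$ stays zero once it vanishes.

While both $\bar Y_i$ are positive, $\bar Y_i'=-2n_i$, so $\bar Y_1$ vanishes first, at time $T$. Afterwards, while $\bar Y_2>0$, we have $0=\bar Y_1'=2p\bar\alpha_1-2n_1(1+\bar\alpha_1)$. This gives $1+\bar\alpha_1=p/(p-n_1)$ and $\bar Y_2'=-2n_2p/(p-n_1)$. The limit is thus the stated one, and the whole family converges.

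Finally, $Y_i'<0$ whenever $Y_i\geq C\eps^{2/p}$. Hence the $Y_i$ remain small after their limits have vanished, and the convergence is uniform on $[0,+\infty)$.
\end{proof}

\begin{rem}
By comparison with spheres, every $n$--dimensional Brakke flow starting from this $\varphi_0$, as well as the level set flow of~\cite{AS}, lies in $\{|x|^2\leq R_1^2+R_2^2-2nt\}$. Since $p>n$, we have $n_2p/(p-n_1)<n$. So the limit sphere lies outside this set for all $t>T$.
\end{rem}

\section{Evolution of Geometric Quantities}\label{secevol}

In this section $k\geq3$ and $\eps\geq0$ are arbitrary. Along a solution of~\eqref{flow} we set
$$
I_s=\int_M|\nabla^s\BBB|^2\,d\mu\,,\qquad\Lambda=\max_M|\BBB|\,.
$$
The next identity is the analogue, for the normal connection, of the one in~\cite[Section~5]{BMN}.

\begin{lemma}\label{evol}
For every $s\geq1$,
$$
\frac{dI_s}{dt}=\Bigl(-2I_{s+1}+\int_M\qol^{2s+4}\,d\mu\Bigr)
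+\eps\Bigl(-4k\,I_{s+k-1}+\int_M\qol^{2s+2k}\,d\mu\Bigr)\,.
$$
\end{lemma}

\begin{proof}
For a normal velocity $V$ and a tensor $U$ one has (see~\cite[Section~2]{KuS})
\begin{gather*}
\partial_tg=-2\langle V,\BBB\rangle\,,\qquad\nabla_t\BBB=\nabla^2V+\BBB*\BBB*V\,,\\
\nabla_t\nabla U=\nabla\nabla_tU+(\BBB*\nabla V+\nabla\BBB*V)*U\,.
\end{gather*}
The equations of Gauss, Codazzi and Ricci give $\nabla^{s+2}\Delta^l\HHH=\Delta^{l+1}\nabla^s\BBB+\pol^{s+3+2l}$. With $V=\HHH+\eps\WWW$ we obtain
$$
\nabla_t\nabla^s\BBB=\Delta\nabla^s\BBB-2k\eps(-\Delta)^{k-1}\nabla^s\BBB+\pol^{s+3}+\eps\,\pol^{s+3+p}\,.
$$
Multiply by $2\nabla^s\BBB$ and integrate by parts. The commutators, and the derivatives of $g$ and $\mu$, only produce terms of the form $\qol$ with the stated weights.
\end{proof}

\begin{prop}\label{maxpr}
For every $s\geq1$ there is $K_s$, depending only on $n,m,k,s$, such that
$$
I_s(t)\leq\max\Bigl\{I_s(0)\,,\ K_s\max_{[0,t]}\bigl(\Lambda^{2s+2}\Vol\bigr)\Bigr\}\,.
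$$
\end{prop}

\begin{proof}
Let $N_l=I_l/(\Lambda^{2l+2}\Vol)$. Inequality~\eqref{ham} reads
\begin{equation}\label{ham2}
\Bigl(\frac1{\Vol}\int_M|\nabla^j\BBB|^{2l/j}\,d\mu\Bigr)^{j/2l}\leq C\,\Lambda^{j+1}N_l^{j/2l}\,,\qquad1\leq j\leq l\,.
\end{equation}
A monomial of $\qol^{2l+2}$ has at least three factors, so it contains $d\leq2l-1$ derivatives in total. After integrating by parts, we may assume that no factor carries more than $l$ of them. By H\"older's inequality and~\eqref{ham2}, its integral is at most $C\Lambda^{2l+2}\Vol\cdot N_l^{d/2l}$ in absolute value. If $N_l\geq1$, this is at most $CI_lN_l^{-1/2l}$. Hence the two brackets in Lemma~\ref{evol} are nonpositive as soon as $N_{s+1}$ and $N_{s+k-1}$ are large enough.

Again by~\eqref{ham2} and H\"older's inequality, $N_s\leq CN_l^{s/l}$ for $l>s$. So there is $K_s$ such that $dI_s/dt\leq0$ whenever $N_s\geq K_s$, and the claim follows.
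\end{proof}

\begin{cor}\label{reg}
Let $\psi$ solve~\eqref{flow} on $[0,t]$, with initial datum in a regular family, and let $0<r\leq K$. Assume that for each $t'\in[0,t]$ there is $r'\geq r$, with $r'=r$ when $t'=t$, such that
$$
\Lambda(t')\leq K/r'\,,\qquad\Vol(t')\leq K(r')^n\,.
$$
Then $r^{-1}\psi(\cdot,t)$ belongs to a regular family which depends only on $K$, $k$ and the initial family.
\end{cor}

\begin{proof}
For $2s+2\geq n$, Proposition~\ref{maxpr} gives $I_s(t)\leq C_sr^{n-2s-2}$. So on $r^{-1}\psi(\cdot,t)$ the volume, $\Lambda$, and $I_s$ for all large $s$ are bounded. By~\eqref{ham}, each $\nabla^j\BBB$ is bounded in every $L^q$ with $q<\infty$. By~\eqref{morrey}, it is bounded in $L^\infty$.
\end{proof}

In particular, a solution can be continued as long as $\Lambda$ stays bounded. Indeed, the volume is bounded by the energy, so the velocity and all its derivatives are bounded. The immersions then converge smoothly at any finite final time, and short time existence applies.

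\section{The Flow at the Regularization Scale}\label{secscale}

Here $\eps=1$ and $p>n$. Curvature bounds for a single flow are in~\cite{EM}. We give a short proof of them, since we need to know what the constants depend on.

\begin{lemma}\label{bounded}
If the initial data vary in a regular family, then all the time slices of the corresponding flows form a regular family.
\end{lemma}

\begin{proof}
The initial energies are bounded. By Proposition~\ref{facts}, $\Vol+\|\BBB\|_{L^p}\leq C$ for all times. By Corollary~\ref{reg}, it suffices to bound $\Lambda$.

Let $t$ be a time such that $\Lambda=\Lambda(t)=\max_{[0,t]}\Lambda\geq1$. Proposition~\ref{maxpr} gives $I_s(t)\leq C_s\Lambda^{2s+2}$, so $\|\nabla\BBB\|_{L^{2s}}\leq C_s\Lambda^2$ by~\eqref{ham}. Choose $\beta\in(1,p/n)$, and then $s$ with $\beta(1-n/2s)>1$. Inequality~\eqref{morrey} with $\varrho=\Lambda^{-\beta}$ yields
$$
\Lambda\leq C\bigl(\Lambda^{\beta n/p}+\Lambda^{2-\beta(1-n/2s)}\bigr)\,.
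$$
Both exponents are less than one, hence $\Lambda\leq C$.
\end{proof}

\begin{lemma}\label{loj}
For every regular family there are $\alpha\in(0,1/2]$, $C>0$ and a finite set $\Gamma\subset\R$ such that every immersion $\psi$ of the family satisfies
$$
\operatorname{dist}\bigl(\DG^1(\psi),\Gamma\bigr)^{1-\alpha}\leq C\,\|\HHH+\WWW\|_{L^2(\mu)}\,.
$$
\end{lemma}

\begin{proof}
Fix a smooth immersion $\psi$. Let $\mathcal V$ and $\mathcal Z$ be the spaces of normal fields along $\psi$ of class $W^{2k-2,2}$ and $L^2$, and let $\mathcal E(u)=\DG^1(\psi+u)$. By Proposition~\ref{facts},
$$
\mathcal E(u)=\int_MF(y,u,\dots,\nabla^{k-1}u)\,d\mu\,,
$$
where $F$ is built from polynomials with smooth coefficients, the inverse of the metric of $\psi+u$ and the square root of its determinant. Since $k-1>n/2$, the space $W^{k-1,2}$ is a Banach algebra. So $F$ and its partial derivatives in the jet variables define analytic maps from a neighborhood of $0\in\mathcal V$ to $W^{k-1,2}$. The Euler--Lagrange operator is a sum of derivatives of order at most $k-1$ of these maps. Therefore $\mathcal E$ and $\delta\mathcal E:\mathcal V\to L^2$ are analytic near $0$.

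If $\psi$ is critical, $\delta^2\mathcal E_0$ equals $2k(-\Delta)^{k-1}$ plus an operator of lower order, so it is Fredholm of index zero and Proposition~\ref{LS} applies. If $\psi$ is not critical, the conclusion of that proposition holds by continuity. Moreover, $\|\delta\mathcal E_u\|_{L^2}$ is at most a constant times the $L^2$ norm of $\HHH+\WWW$ on $\psi+u$.

Every immersion smoothly close to $\psi$ is a reparametrization of such a graph. Hence
$$
|\DG^1-\DG^1(\psi)|^{1-\alpha_\psi}\leq C_\psi\|\HHH+\WWW\|_{L^2}
$$
on a smooth neighborhood of $\psi$, and on its images under translations and reparametrizations. The closure of the family is compact modulo these operations, so it is covered by finitely many such sets. Let $\Gamma$ consist of the corresponding values $\DG^1(\psi)$, and let $\alpha$ be the least of the $\alpha_\psi$. Lowering an $\alpha_\psi$ only affects the constant, because $\DG^1$ is bounded on the family.
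\end{proof}

\begin{prop}\label{confine}
Let $\psi$ solve~\eqref{flow} with $\eps=1$ and initial datum in a regular family. Then
$$
\sup_{M\times[0,+\infty)}|\BBB|+\int_0^{+\infty}\max_M|\partial_t\psi|\,dt\leq C\,,
$$
where $C$ depends only on $k$ and on the family.
\end{prop}

\begin{proof}
By Lemma~\ref{bounded}, the slices lie in a regular family. Apply Lemma~\ref{loj} to it, and set $V=\partial_t\psi$ and $G(t)=\DG^1(\psi(\cdot,t))$. All the derivatives of $V$ are bounded, so~\eqref{interp} with $\eta=\alpha$ gives, when $V\not\equiv0$,
$$
\max_M|V|\leq C\|V\|_{L^2}^{1-\alpha}=-C\,G'\,\|V\|_{L^2}^{-1-\alpha}
\leq-C\,G'\operatorname{dist}(G,\Gamma)^{-(1-\alpha^2)}\,.
$$
Since $G$ is monotone, the integral in the statement is at most
$$
C\int_0^{G(0)}\operatorname{dist}(x,\Gamma)^{-(1-\alpha^2)}\,dx\,.
$$
This is uniformly bounded, because $\Gamma$ is finite and $1-\alpha^2<1$.
\end{proof}

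No stability of the critical points of $\DG^1$ is used here. In particular, we do not claim that $\varphi^\eps$ remains nearly round at the scale $\eps^{1/p}$.

\section{$\varepsilon$--Independent Estimates}\label{secest}

We say that $\varphi^\eps$ is a \emph{graph over $\varphi$} on an interval starting at $0$ if there are a function $\theta\geq0$, diffeomorphisms $\xi_t$ of $M$ and a normal field $u$ along $\varphi$, all smooth, such that
\begin{equation}\label{graph}
\varphi^\eps(y,\theta(t))=(\varphi+u)(\xi_t(y),t)\,,\qquad\theta(0)=0\,,\quad\xi_0=\mathrm{Id}\,.
\end{equation}
We put $a=\theta'-1$ and define the vector field $X$ by $\partial_t\xi_t=X\circ\xi_t$. Geometric quantities and norms refer to $\varphi$; those of $\varphi+u$ carry a tilde, and $\widetilde V=\widetilde\HHH+\eps\widetilde\WWW$. Let $\Pi$ be the projection onto the normal space of $\varphi$ along the tangent space of $\varphi+u$.

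\begin{lemma}\label{grapheq}
Let $\eps\leq1$ and assume that, at some time $t$, the immersions $\varphi(\cdot,t)$ and $\varphi^\eps(\cdot,\theta(t))$ belong to given regular families. There is $\delta_0>0$, depending only on the first family, such that if $\|u\|_{C^2}\leq\delta_0$, then $\|u\|_{C^j}\leq C_j$ for every $j$ and
\begin{equation}\label{lin}
\nabla_tu=\Delta u+\langle u,\BBB_{il}\rangle\BBB_{il}+a\HHH+Q\,,
\end{equation}
where
\begin{align*}
\|Q\|_{C^j}&\leq C_j\bigl(\|u\|_{C^{j+2}}^2+\eps+|a|(\|u\|_{C^{j+2}}+\eps)\bigr)\,,\\
\|X\|_{C^j}&\leq C_j(1+|a|)\|u\|_{C^{j+1}}\,.
\end{align*}
Moreover, $|\Pi\widetilde V-\HHH|\leq C(\|u\|_{C^2}+\eps)$.
\end{lemma}

\begin{proof}
We have $\partial_i(\varphi+u)=\partial_i\varphi-\langle u,\BBB_{il}\rangle\partial_l\varphi+\nabla_iu$. So, for small $\delta_0$, the map $\Pi$ is a smooth function of $(u,\nabla u)$. It is the identity on normal vectors and is $O(|\nabla u|)$ on tangent vectors. Also
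$$
\Pi\widetilde\BBB=\BBB+\nabla^2u+(\text{a smooth function of }u,\nabla u)\,.
$$
Differentiating $j$ times expresses $\nabla^{j+2}u$ through $\widetilde\BBB,\dots,\widetilde\nabla^j\widetilde\BBB$ and lower derivatives of $u$. By induction, $\|u\|_{C^j}\leq C_j$. Hence $\widetilde\HHH$ and $\widetilde\WWW$ are bounded in every $C^j$.

By the formula for the variation of the mean curvature,
$$
\Pi\widetilde\HHH=\HHH+\Delta u+\langle u,\BBB_{il}\rangle\BBB_{il}+Q_0\,,
$$
where $Q_0$ is a smooth function of $(u,\nabla u,\nabla^2u)$ vanishing to second order at the origin. This gives the last assertion. Differentiating~\eqref{graph} in time,
\begin{equation}\label{dgraph}
(1+a)\widetilde V=\HHH+\nabla_tu-\langle u,\nabla_i\HHH\rangle\partial_i\varphi+d(\varphi+u)(X)\,.
\end{equation}
Applying $\Pi$ removes the last term and makes the preceding one quadratic in $(u,\nabla u)$. This proves~\eqref{lin} and the bound on $Q$.

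Finally, take the component of~\eqref{dgraph} tangent to $\varphi$. As $\widetilde V$ is normal to $\varphi+u$, its tangential component is a smooth linear expression in $\nabla u$ with bounded coefficients. The tangential component of the last term is $d\varphi(X-\langle u,\BBB\rangle X)$. Solving for $X$ gives the bound on $X$.
\end{proof}

\begin{rem}\label{cont}
Suppose that~\eqref{graph} holds on $[0,t^*)$, with $t^*<T$, that $a$ is bounded and that the hypotheses of Lemma~\ref{grapheq} hold uniformly. Then $\theta$, $\xi_t$ and $u$ have smooth limits at $t^*$, and $\varphi^\eps$ exists beyond $\theta(t^*)$ by Section~\ref{secevol}. Apply the implicit function theorem to the equations
$$
\langle\varphi^\eps(y,\vartheta)-\varphi(x,t),\partial_i\varphi(x,t)\rangle=0
$$
in the unknown $y$. For $(\vartheta,t)$ near $(\theta(t^*),t^*)$, it represents $\varphi^\eps(\cdot,\vartheta)$ as a normal graph $u[\vartheta,t]$ over $\varphi(\cdot,t)$, depending smoothly on $(\vartheta,t)$, with $\partial_\vartheta u[\vartheta,t]=\Pi\widetilde V$. The same is true near $(0,0)$.
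\end{rem}

Assume now that $\varphi$ shrinks to $x_0=0$ at the type~I rate, and let $r=\sqrt{T-t}$. Since $|\partial_t\varphi|\leq C/r$, we have
\begin{equation}\label{holder}
|\varphi|\leq Cr\,,\qquad|\varphi(y,t)-\varphi(y,t')|\leq C|t-t'|^{1/2}\quad\text{for all }t,t'\geq0\,.
\end{equation}
Thus $c\leq r^n\rho\leq1$, and~\eqref{mono} with $w=1$ gives $\Vol\leq Cr^n$. By Corollary~\ref{reg} with $\eps=0$, the rescaled immersions $\Phi_t$ form a regular family. On them, $n\Vol=-\int\langle\HHH,\Phi_t\rangle\,d\mu\leq C\|\HHH\|_{L^2}$ and the volume is bounded below. Therefore
\begin{equation}\label{Hlow}
r^2\int_M|\HHH|^2\rho\,d\mu\geq c>0\,.
\end{equation}
We measure the perturbation and the graph by the scale invariant quantities
$$
\sigma(t)=\eps r^{-p}\,,\qquad|||u|||=\max_M\bigl(r^{-1}|u|+|\nabla u|+r|\nabla^2u|\bigr)\,.
$$

\begin{prop}\label{track}
Assume that $k>\lambda_*+2$. There are $\sigma_0>0$ and $C$ with the following property. For small $\eps$, let $t_\eps$ be defined by $\sigma(t_\eps)=\sigma_0$. Then $\varphi^\eps$ is a graph over $\varphi$ on $[0,t_\eps]$, and on this interval
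$$
|\theta'-1|\leq C\sigma\leq\tfrac12\,,\qquad|||u|||+r|X|\leq C\sigma^{3/4}\,.
$$
The immersions $r^{-1}\varphi^\eps(\cdot,\theta(t))$, $t\in[0,t_\eps]$, belong to a regular family independent of $\eps$.
\end{prop}

\begin{proof}
Let $\delta\leq\delta_0$ and $\sigma_0\leq1$ be small, to be chosen in this order. The constants below do not depend on them. Suppose that $\varphi^\eps$ is a graph over $\varphi$ on $[0,t^*)$, where $t^*\leq t_\eps$, with
\begin{equation}\label{boot}
|||u|||\leq\delta\,,\qquad\int_M\langle u,\HHH\rangle\rho\,d\mu=0\,.
\end{equation}

\emph{Step 1: regularity.} The immersion $\varphi^\eps(\cdot,\theta(t))$ has curvature at most $C/r(t)$ and volume at most $Cr(t)^n$. Every time in $[0,\theta(t)]$ equals $\theta(t')$ for some $t'\leq t$, and $r(t')\geq r(t)$. So Corollary~\ref{reg} shows that $r^{-1}\varphi^\eps(\cdot,\theta(t))$ lies in a fixed regular family.

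We may now apply Lemma~\ref{grapheq} after dilating by $1/r(t)$, which replaces $\eps$ with $\sigma(t)$. Define $f\geq0$ by
$$
f^2=r^{-2}\int_M|u|^2\rho\,d\mu\,.
$$
Then $f\leq C\delta$. By~\eqref{interp} with $\eta=1/4$ we have $|||u|||\leq Cf^{3/4}$, hence
\begin{equation}\label{Qest}
r|Q|\leq C\bigl(f^{3/2}+\sigma+|a|(f^{3/4}+\sigma)\bigr)\,.
\end{equation}

\emph{Step 2: the change of time.} Apply~\eqref{mono} to $w=\langle u,\HHH\rangle$. By~\eqref{boot},
$$
0=\int_M\Bigl(\langle\nabla_tu-\Delta u,\HHH\rangle+\langle u,\nabla_t\HHH-\Delta\HHH\rangle-2\langle\nabla u,\nabla\HHH\rangle-|S|^2\langle u,\HHH\rangle\Bigr)\rho\,d\mu\,.
$$
Insert~\eqref{lin} and integrate the third term by parts. Apart from the terms containing $a$ and $Q$, everything is then linear in $u$, without derivatives, and is bounded by $Cf/r^2$. Using~\eqref{Hlow}, we get $|a|\leq C(f+r\max|Q|)$. For $\delta$ and $\sigma_0$ small, the term with $|a|$ in~\eqref{Qest} can be absorbed, and
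\begin{equation}\label{aest}
|a|\leq C(f+\sigma)\,,\qquad r|Q|\leq C(f^{3/2}+\sigma)\,.
\end{equation}

\emph{Step 3: the size of the graph.} Apply~\eqref{mono} to $w=|u|^2$. The term $a\langle u,\HHH\rangle$ integrates to zero by~\eqref{boot}. With $\tau=-\log(T-t)$, so that $d/d\tau=r^2\,d/dt$, we find
\begin{align*}
\frac12\frac{df^2}{d\tau}
&\leq\frac12f^2+\int_M\bigl(|\langle u,\BBB\rangle|^2-|\nabla u|^2+\langle u,Q\rangle\bigr)\rho\,d\mu\\
&\leq\lambda(\Phi_t)f^2+Cf(f^{3/2}+\sigma)\,.
\end{align*}
Here we used $u/r$ as a competitor in~\eqref{lambda}. Since $d\sigma/d\tau=(k-2)\sigma$, the function $z=f^2/\sigma^2$ satisfies
$$
\frac12\frac{dz}{d\tau}\leq\bigl(\lambda(\Phi_t)-(k-2)+C\delta^{1/2}\bigr)z+C\sqrt z\,,
$$
and $z=0$ at $t=0$. Choose $\delta$ so that also $C\delta^{1/2}<(k-2-\lambda_*)/2$. Then the coefficient of $z$ is bounded above, and it is less than a negative constant for $\tau\geq\tau_1$, with $\tau_1$ independent of $\eps$. It follows that $z\leq C$, that is, $f\leq C\sigma$. Together with~\eqref{aest} and Lemma~\ref{grapheq}, this gives the stated estimates on $[0,t^*)$. Taking $\sigma_0$ small, we get $|a|\leq1/2$ and $|||u|||\leq\delta/2$.

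\emph{Step 4: continuation.} With the notation of Remark~\ref{cont}, let
$$
F(\vartheta,t)=\int_M\langle u[\vartheta,t],\HHH\rangle\rho\,d\mu\,.
$$
At $(\theta(t^*),t^*)$ we have $F=0$. By~\eqref{Hlow} and the last assertion of Lemma~\ref{grapheq},
$$
r^2\partial_\vartheta F\geq c-C(\delta+\sigma_0)>0
$$
there, for $\delta$ and $\sigma_0$ small. So the equation $F=0$ extends $\theta$ smoothly past $t^*$, and~\eqref{boot} persists for a short time. The same argument starts the construction at $(0,0)$, where $\partial_tF=-\int_M|\HHH|^2\rho\,d\mu<0$ and hence $\theta'(0)>0$. Therefore the graph exists up to $t_\eps$.
\end{proof}

\section{Convergence to the Mean Curvature Flow}\label{seclim}

\begin{proof}[Proof of Theorem~\ref{before}]
The immersions $\varphi(\cdot,t)$, $t\leq T'$, form a regular family. We use~\eqref{graph} with $\theta(t)=t$, so that $a=0$. Suppose that $\varphi^\eps$ is a graph on $[0,t^*)$, where $t^*\leq T'$, with $\|u\|_{C^2}\leq\delta_0$. Its curvature and volume are bounded, so Corollary~\ref{reg} and Lemma~\ref{grapheq} apply. By~\eqref{interp} with $\eta=1/2$,
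$$
\|Q\|_{C^j}\leq C_j(\|u\|_{L^2}+\eps)\,.
$$
Differentiating~\eqref{lin} $i$ times, we see that $(\nabla_t-\Delta)\nabla^iu-\nabla^iQ$ is linear in $u,\dots,\nabla^iu$, with bounded coefficients. Hence
$$
\frac{d}{dt}\|u\|_{W^{j,2}}^2\leq C_j\bigl(\|u\|_{W^{j,2}}^2+\eps^2\bigr)\,.
$$
As $u(\cdot,0)=0$, the Gronwall and Sobolev inequalities give $\|u\|_{C^j}\leq C_j\eps$ for every $j$. For small $\eps$, Remark~\ref{cont} then shows that the graph exists on $[0,T']$.

By Lemma~\ref{grapheq}, $\|X\|_{C^j}\leq C_j\eps$, so $\xi_t$ is within $C_j\eps$ of the identity in $C^j$. Now~\eqref{graph} gives the estimate for the space derivatives of $\varphi^\eps-\varphi$. The time and mixed derivatives are estimated by means of the two evolution equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeI}]
We may assume $x_0=0$. Let $h=\eps^{1/p}$ and apply Proposition~\ref{track}, noting that $r(t_\eps)=\sigma_0^{-1/p}h$. For $t\leq t_\eps$,
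\begin{equation}\label{shift}
|\theta(t)-t|\leq C\eps\int_0^{t_\eps}(T-t')^{-p/2}\,dt'\leq C\omega(\eps)^2\,,\qquad
|u|\leq Cr\,(h/r)^{3p/4}\leq Ch\,.
\end{equation}
The logarithm in $\omega$ comes from the integral when $p=2$; in the second estimate we used $3p/4>1$. By~\eqref{graph} and~\eqref{holder},
\begin{equation}\label{early}
|\varphi^\eps(y,\theta(t))-\varphi(\xi_t(y),\theta(t))|\leq C\omega(\eps)\,.
\end{equation}
This proves~\eqref{frechet} up to the time $\theta_\eps=\theta(t_\eps)$. On this interval the curvature of $\varphi^\eps$ is at most $C/r(t_\eps)\leq C/h$.

The flow $h^{-1}\varphi^\eps(\cdot,\theta_\eps+h^2t)$ solves~\eqref{flow} with parameter $1$. By Proposition~\ref{track} and~\eqref{holder}, its initial datum lies in a fixed regular family and in a fixed ball. Proposition~\ref{confine} then shows that, for all $t\geq\theta_\eps$, the curvature of $\varphi^\eps$ is at most $C/h$ and $|\varphi^\eps|\leq Ch$. Moreover, $T-\theta_\eps\leq C\omega(\eps)^2$ by~\eqref{shift}, so $|\varphi|\leq C\omega(\eps)$ for these times. Thus
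\begin{equation}\label{late}
|\varphi^\eps-\varphi|\leq C\omega(\eps)\qquad\text{on }M\times[\theta_\eps,+\infty)\,,
\end{equation}
which completes the proof of~\eqref{frechet}.

Finally, fix $T'<T$. On $[0,T']$ we have $\varphi^\eps\to\varphi$ uniformly, by Theorem~\ref{before}. For $t\geq T'$, inequalities~\eqref{frechet} and~\eqref{holder} give $|\varphi^\eps|+|\varphi|\leq C\sqrt{T-T'}+C\omega(\eps)$. Letting $\eps\to0$ and then $T'\to T$, we obtain uniform convergence on $M\times[0,+\infty)$.
\end{proof}

It remains to check the condition on $\lambda_*$ in the cases of Theorem~\ref{main}.

\begin{lemma}\label{spec}
Under the hypotheses of Theorem~\ref{main} we have $k>\lambda_*+2$. Moreover, the metrics of $\varphi$ satisfy $g(t)\leq Cg(t')$ for $0\leq t'\leq t<T$.
\end{lemma}

\begin{proof}
Let $x_0=0$. By~\eqref{mono}, the function $r^2\int_M|S|^2\rho\,d\mu$ is integrable in $\tau$. Its $\tau$--derivative is bounded, since the $\Phi_t$ form a regular family, so it tends to zero. Hence every smooth limit $\psi$ of the $\Phi_t$ satisfies $\HHH=-\psi^\perp/2$.

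Let $n\geq2$. The limits are then spheres of radius $\sqrt{2n}$, on which $|\BBB|^2=1/2$ and $\langle\HHH,\BBB\rangle=g/2$. By~\eqref{crude}, $\lambda_*\leq1<k-2$. Moreover, $\partial_tg=-2\langle\HHH,\BBB\rangle$ is negative definite near $T$, which gives the bound on the metrics.

Let $n=1$. Then $\partial_tg=-2|\HHH|^2g\leq0$, and it suffices to show that $\lambda_*<1$. A limit curve solves $\psi_{ss}=-\frac12(\psi-\langle\psi,\psi_s\rangle\psi_s)$, where $s$ is the arclength. By uniqueness for this ODE, it lies in a plane through the origin. In this plane $\kappa=-\frac12\langle\psi,\nu\rangle$, so $\kappa_s=\frac12\langle\psi,\psi_s\rangle\kappa$. As the curve is closed, $\kappa$ has no zeros. Differentiating once more,
$$
L\kappa=\kappa\,,\qquad\text{where}\quad Lw=w_{ss}-\tfrac12\langle\psi,\psi_s\rangle w_s+\bigl(\kappa^2+\tfrac12\bigr)w\,.
$$
Hence $1$ is the top eigenvalue of the operator $L$, which is self--adjoint for the Gaussian weight, and it is simple.

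Write a normal field as $v=w\nu+v'$, with $v'$ orthogonal to the plane. The numerator in~\eqref{lambda} splits as
$$
\int_M\bigl(wLw+\tfrac12|v'|^2-|v'_s|^2\bigr)e^{-|\psi|^2/4}\,ds\,,
$$
and the constraint says that $w$ is orthogonal to $\kappa$. Therefore $\lambda(\psi)<1$.

Suppose now that $\lambda_*\geq1$. Take times $t_i\to T$ such that $\lambda(\Phi_{t_i})\to\lambda_*$ and $\Phi_{t_i}\to\psi$ up to reparametrization, and normalized almost maximizers $v_i$ in~\eqref{lambda}. They are bounded in $W^{1,2}$, so a subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$. The limit is an admissible field along $\psi$ with quotient at least $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{spec}, Theorem~\ref{typeI} and its proof apply. In view of~\eqref{early} and~\eqref{late}, we only have to estimate the effect of $\xi_t$. For $t\leq t_\eps$, the path $t'\mapsto\xi_{t'}(y)$ joins $y$ to $\xi_t(y)$. By Lemma~\ref{spec} and Proposition~\ref{track}, its length in the metric $g(t)$ is at most
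$$
C\int_0^{t_\eps}\frac{\sigma^{3/4}}{r}\,dt'\leq Ch^{3p/4}\int_{r(t_\eps)}^{+\infty}r^{-3p/4}\,dr\leq Ch\,.
$$
So $|\varphi(\xi_t(y),t)-\varphi(y,t)|\leq Ch$. By~\eqref{holder} and~\eqref{shift}, we may then replace $\xi_t(y)$ with $y$ in~\eqref{early}. This proves~\eqref{mainest}.

As for optimality, at a point of $\varphi^\eps(M,t)$ farthest from $x_0$ the curvature is at least $1/|\varphi^\eps-x_0|$. The curvature bound of Theorem~\ref{typeI} therefore gives $\max_M|\varphi^\eps(\cdot,t)-\varphi(\cdot,t)|\geq\eps^{1/p}/C$ for every $t\geq T$. This settles the case $k\geq4$. For $k=3$ and the round circle, the lower bound is~\eqref{circle}.
\end{proof}

\end{document}
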